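# Frozen spatial chaos in arbitrary periodic channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every smooth periodic undulation of the banks of a two-dimensional channel, whatever its shape and amplitude, produces stable spatial chaos in the real Ginzburg–Landau equation with null Dirichlet conditions. The stationary solutions of the full partial differential equation contain a Bernoulli shift whose members attract exponentially, at a common rate. This holds for all values of the control parameter above the linear threshold, apart from a possible bounded set that can accumulate only at the threshold. The channel need not have narrows, since bending alone pins the kinks.

## I. INTRODUCTION

A stationary state of an extended system can be disordered in space even though nothing in the system is random [1,2]. In a long channel such a state is an orbit of a dynamical system whose "time" is the longitudinal coordinate, and this orbit may be chaotic. Whether the state can be observed depends on a separate property, its stability under the true time evolution.

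Eguíluz, Hernández-García, Piro and Balle [3] proposed that the shape of the boundary is enough to produce states with both properties (see also [4]). They studied the real Ginzburg–Landau, or Allen–Cahn, equation between sinusoidal banks. Near threshold and for small undulations, they truncated it to one transverse mode and applied Melnikov's method to the resulting oscillator. Stability was supported by simulations in symmetric channels, and was explained by the tendency of interfaces to settle at the narrows. Neither property was proved for the two-dimensional equation.

Several rigorous theories bear on the problem. Narrow necks support stable interfaces in bounded domains with Neumann conditions [5,6]. Heteroclinic solutions in cylinders were obtained variationally by Rabinowitz [7]. Solutions with many or infinitely many transitions were constructed in periodic media in [8–10]. Closest to our setting, Byeon, Montecchiari and Rabinowitz [11] constructed multitransition local minimizers in periodic cylindrical domains with Neumann conditions. In one dimension, recent work treats multifront patterns under small periodic heterogeneities, through simple zeros of a Melnikov function [12], and for a piecewise linear reaction on a periodic graph [13].

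The variational constructions assume a gap or nondegeneracy condition, which says that the minimal single transitions do not form a continuum. Periodic inhomogeneity does not by itself guarantee this: there are lattice models with a continuum of stationary fronts [14]. To our knowledge the condition has been checked only in perturbative or singular regimes, in solvable models, or after a suitable perturbation of the system. Moreover, a local minimizer need not attract exponentially.

This leaves the question of which channels actually support stable spatial chaos. Interface length does not settle it. It is no guide when the interface is as thick as the channel, and it selects no position in a bent channel of constant normal width.

In this paper we show that the answer is *every periodic channel except the straight one*, up to isolated values of the control parameter. We assume no smallness, symmetry, gap condition or transversality.

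Section II states the theorem and shows that pinning can fail either for all parameter values or only for isolated ones. Section III excludes the first case by a balance of the forces and torques that a kink exerts on the banks. Section IV builds exponentially stable chaotic states from a pinned kink, even a degenerate one. The Conclusions state what remains open.

## II. THE MODEL AND ITS MINIMAL KINKS

Let $y_0<y_1$ be $C^\infty$ functions of period $T$. The channel is $\Omega=\{y_0(x)<y<y_1(x)\}$, with banks $\Gamma_0$ and $\Gamma_1$. We consider

$$\partial_t\psi=-\mathcal F_a(\psi),\qquad \mathcal F_a(\psi)=-\nabla^2\psi-a\psi+\psi^3,\qquad \psi=0\ \text{ on }\Gamma_0\cup\Gamma_1. \tag{2.1}$$

We write $\tau f(x,y)=f(x-T,y)$ and $L_\psi=-\nabla^2-a+3\psi^2$, and $\langle\cdot,\cdot\rangle$ is the scalar product of $L^2(\Omega)$. The threshold $a_c$ is the lowest eigenvalue of $-\nabla^2$ on $T$-periodic functions that vanish on the banks.

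**Theorem.** *Suppose that $y_0$ and $y_1$ are not both constant. There is a set $\mathcal E\subset(a_c,\infty)$, with $\mathcal E\cap[a_c+\delta,\infty)$ finite for every $\delta>0$, such that the following holds for each $a>a_c$ outside $\mathcal E$. There exist an integer $N$, constants $r,\beta,C>0$, and bounded stationary solutions $\psi_\sigma$ of (2.1), indexed by $\sigma\in\{0,1\}^{\mathbb Z}$, with these properties.*

*(i) The map $\sigma\mapsto\psi_\sigma$ is a homeomorphism onto its image, for locally uniform convergence. It conjugates the Bernoulli shift to $\tau^N$.*

*(ii) Every solution of (2.1) with $\|\psi(0)-\psi_\sigma\|_\infty\le r$ satisfies*

$$\|\psi(t)-\psi_\sigma\|_\infty\le Ce^{-\beta t}\,\|\psi(0)-\psi_\sigma\|_\infty\qquad(t\ge0).$$

The stable states thus have topological entropy at least $\ln2/(NT)$ per unit length. If the channel is closed periodically with length $kNT$, it has at least $2^k$ exponentially stable states. The perturbations in (ii) need not be localized.

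Both the undulation and the condition $a>a_c$ are necessary. In a straight channel, small translates of a stationary state are stationary and uniformly close to it, so (ii) forces independence of $x$. For $a\le a_c$, all positive multiples of the principal eigenfunction are strict supersolutions, and the maximum principle leaves only $\psi=0$.

We use freely the Schauder and $H^2$ estimates up to the boundary, the strong maximum principle, Hopf's lemma, and sub- and supersolutions. The letters $c,C$ denote positive constants that may change from line to line.

### A. Existence and compactness

For $a>a_c$, Eq. (2.1) has a unique positive periodic stationary solution $\varphi=\varphi_a<\sqrt a$. It is comparable to the distance to the banks. Since $L_\varphi\varphi=2\varphi^3>0$, the periodic principal eigenvalue $\lambda_0$ of $L_\varphi$ is positive. Hence $L_\varphi\ge\lambda_0$ on $H_0^1(\Omega)$, and $\varphi_a$ is analytic in $a$ by the implicit function theorem. Integration by parts gives

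$$\int|\nabla h|^2+(\varphi^2-a)h^2=\int\varphi^2|\nabla(h/\varphi)|^2,\qquad h\in H_0^1(\Omega). \tag{2.2}$$

Fix a smooth $\chi(x)$ equal to $\pm1$ for $\pm x\ge1$. Following the substitution of Lassoued and Mironescu [15], write $\psi=\varphi v$ and set

$$E_a(\psi)=\int_\Omega\tfrac12\varphi^2|\nabla v|^2+\tfrac14\varphi^4(1-v^2)^2,\qquad \psi\in\chi\varphi+H_0^1(\Omega). \tag{2.3}$$

By (2.2) this functional is smooth, with gradient $\mathcal F_a(\psi)$ and Hessian $L_\psi$. We call its minimizers *minimal kinks* and denote their set by $\mathcal M_a$. The next lemma adapts standard arguments [7,8,11].

**Lemma 1.** *(a) $\mathcal M_a$ is nonempty. Each $K\in\mathcal M_a$ is a stationary solution with $|K|<\varphi$ and $\tau K<K$. Distinct minimal kinks are strictly ordered.*

*(b) Let $a_n\to a>a_c$ and $K_n\in\mathcal M_{a_n}$. After translations by periods and passage to a subsequence, $K_n-\chi\varphi_{a_n}\to K-\chi\varphi_a$ in $H^2$ for some $K\in\mathcal M_a$.*

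*Proof.* Let $a_n\to a$ and $E_{a_n}(\psi_n)-\inf E_{a_n}\to0$. Fixed test functions give $\limsup E_{a_n}(\psi_n)\le\inf E_a$. Truncating $v$ at $\pm1$ lowers the energy, so we may assume $|v_n|\le1$.

Let $\bar v_j$ be the mean of $v$, with weight $\varphi^2$, over the $j$th period cell $\Omega_j$. The weighted Poincaré inequality gives

$$\int_{\Omega_j}\varphi^2(v-\bar v_j)^2+(\bar v_{j+1}-\bar v_j)^2+(1-\bar v_j^2)^2\le C\,E(\psi;\Omega_j\cup\Omega_{j+1}). \tag{2.4}$$

Indeed, in the coordinate $\tilde y=(y-y_0)/(y_1-y_0)$ the weight is comparable to $\sin^2\pi\tilde y$. For that weight, the Poincaré inequality is the spectral gap of a rectangle with Dirichlet conditions on its horizontal sides and Neumann conditions on the others.

Call $j$ *bad* unless $\bar v_j$ and $\bar v_{j+1}$ are both $\ge\frac12$ or both $\le-\frac12$. By (2.4) the number of bad indices is bounded. Along a subsequence they form groups of bounded diameter whose mutual distances diverge. Some group has negative means on its left and positive means on its right. Translate it to the origin.

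By (2.2) and (2.4), a weak local limit of $\psi_n$ then lies in $\chi\varphi+H^1_0$. By lower semicontinuity it is a minimizer, and no energy escapes to infinity. So there is no other group, and (2.4) shows that $\psi_n-\chi\varphi_{a_n}$ converges in $L^2$. If the $\psi_n$ are solutions, the equation improves this to $H^2$. This proves existence and (b).

Truncation and the strong maximum principle give $|K|<\varphi$. If $K_1,K_2\in\mathcal M_a$, the energies of $\max(K_1,K_2)$ and $\min(K_1,K_2)$ add up to $2\inf E_a$. Both are therefore minimizers, hence solutions, and the strong maximum principle gives the ordering. Finally, $\tau K\ge K$ is impossible because $\tau^jK\to-\varphi$ locally. ∎

Call $\zeta\in C_c^\infty(\Omega)$ a *probe* if $\zeta\ge0$ and $\zeta\not\equiv0$, and put $I_\zeta=(-\langle\varphi_a,\zeta\rangle,\langle\varphi_a,\zeta\rangle)$. If in (b) the numbers $\langle K_n,\zeta\rangle$ converge to a point of $I_\zeta$, the translations are bounded and can be omitted.

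### B. Pinned and sliding kinks

Let $K\in\mathcal M_{a_*}$ and let $\zeta$ be a probe. The operator $L_K$ is nonnegative, and its essential spectrum lies in $[\lambda_0,\infty)$. Its kernel is thus trivial or spanned by a positive function. In both cases

$$\langle L_Kh,h\rangle\ge c\|h\|_{H^1}^2\qquad\text{for }h\in H_0^1,\ \langle h,\zeta\rangle=0. \tag{2.5}$$

Hence $(h,g)\mapsto(L_Kh-g\zeta,\langle h,\zeta\rangle)$ is an isomorphism from $(H^2\cap H_0^1)\times\mathbb R$ to $L^2\times\mathbb R$. The analytic implicit function theorem gives $K_{s,a}\in\chi\varphi_a+H^2\cap H_0^1$ and $g(s,a)$, analytic on a rectangle around $(0,a_*)$, such that

$$\mathcal F_a(K_{s,a})=g(s,a)\,\zeta,\qquad\langle K_{s,a}-K,\zeta\rangle=s. \tag{2.6}$$

Every stationary solution near $K$ belongs to this family, and $\partial_sE_a(K_{s,a})=g(s,a)$. Analytic reductions of this kind are classical; Le [16] uses one to study the isolation of Allen–Cahn minimizers.

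Since $s=0$ minimizes the energy at $a=a_*$, there are two cases. If $g(\cdot,a_*)\equiv0$, all the $K_{s,a_*}$ are minimal, and we say that $K$ *slides*. Otherwise

$$g(s,a_*)=bs^m(1+O(s)),\qquad b>0,\quad m\text{ odd}. \tag{2.7}$$

Then $K$ is isolated in $\mathcal M_{a_*}$, and we call it *pinned*. The distinction does not depend on the probe. We define $\mathcal E$ as the set of $a>a_c$ for which some minimal kink slides.

**Lemma 2.** *(a) If $a\in\mathcal E$, every minimal kink slides, and $K\mapsto\langle K,\zeta\rangle$ maps $\mathcal M_a$ onto $I_\zeta$ for every probe.*

*(b) Either $\mathcal E=(a_c,\infty)$, or $\mathcal E$ has no accumulation point in $(a_c,\infty)$.*

*Proof.* (a) By Lemma 1 the map is injective, continuous and proper into $I_\zeta$. It is therefore a homeomorphism onto a closed subset of $I_\zeta$. The accumulation points of this subset correspond to sliding kinks. They form a nonempty closed set, which is open by (2.6). It must be all of $I_\zeta$.

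(b) Let $a_n\in\mathcal E$, $a_n\to a_*>a_c$ and $a_n\ne a_*$. Take any $K\in\mathcal M_{a_*}$, with its function $g$. By (a), for large $n$ there is $Q_n\in\mathcal M_{a_n}$ with $\langle Q_n-K,\zeta\rangle=0$. Compactness and injectivity give $Q_n\to K$, so $Q_n=K_{0,a_n}$.

Because $Q_n$ slides, $s=0$ is a non-isolated zero of $g(\cdot,a_n)$. Thus $g(\cdot,a_n)\equiv0$ for all large $n$. Analyticity in $a$ gives $g\equiv0$ on the whole rectangle. This holds for every $K\in\mathcal M_{a_*}$.

Now let $a_n'\to a_*$ be arbitrary and take $Q_n'\in\mathcal M_{a_n'}$. After translation, a subsequence converges to some $K\in\mathcal M_{a_*}$, so $Q_n'=K_{s_n,a_n'}$. Since $g\equiv0$, the energy is constant along $s\mapsto K_{s,a_n'}$, and $Q_n'$ slides. Hence $\mathcal E$ contains a neighborhood of $a_*$. The accumulation points of $\mathcal E$ therefore form an open and closed subset of $(a_c,\infty)$. ∎

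Part (a) is an analytic form of the alternative between a continuum and gaps found in [8,9,11]. Part (b) reduces the question of pinning to a single value of $a$, which we are free to take large.

## III. THIN-INTERFACE LIMIT

**Proposition 1.** *If the channel is not straight, $\mathcal E$ is bounded.*

Suppose that $\mathcal E$ is unbounded. Throughout this section $\varepsilon=a^{-1/2}\to0$ with $a\in\mathcal E$, and we pass to subsequences freely.

On $D=\Omega/\varepsilon$ put $u(z)=\varepsilon K(\varepsilon z)$ and $\Phi(z)=\varepsilon\varphi(\varepsilon z)$, where $K\in\mathcal M_a$. Both solve $\nabla^2u+u-u^3=0$. We keep the notation $v=u/\Phi$, and $E$ now denotes (2.3) on $D$ with $\Phi$ in place of $\varphi$. Let $d$ be the distance to $\partial D$, and let

$$H(X)=\tanh(X/\sqrt2),\qquad c_0=\int_{\mathbb R} H'^2\,dX=\int_{-1}^1\frac{1-\theta^2}{\sqrt2}\,d\theta .$$

For each fixed $R>0$, the Cauchy–Schwarz inequality gives

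$$\int_0^{R}t^2k^2\,dt\le C\int_0^{R+1}t^2k'^2\,dt+C\int_{R}^{R+1}k^2\,dt. \tag{3.1}$$

**Lemma 3.** *With constants independent of $\varepsilon$ and $K$:*

*(a) $0<1-\Phi\le Ce^{-cd}$, and $\Phi/H(d)\to1$ uniformly.*

*(b) $v$ is bounded in $C^2(\overline D)$.*

*(c) $1-v(z)^2\le Ce^{-cR}$, where $R$ is the distance from $z$ to the zero set of $v$ in $\overline D$.*

*Proof.* Fix $R_0$ so that the disc of radius $R_0$ has first Dirichlet eigenvalue below $\frac12$. Positive multiples of its eigenfunction, of height at most $\frac12$, are subsolutions. Raising them shows that a positive solution on such a closed disc is at least $\frac12$ at the center.

Thus $\nabla^2(1-\Phi)\ge\frac34(1-\Phi)$ where $d>R_0$, which gives the exponential bound in (a). Any limit of $\Phi$ around points of the banks is a bounded positive solution in a half-plane $Y>0$ that vanishes at $Y=0$. The only such solution is $H(Y)$ [17]. Convergence holds with all derivatives up to the boundary, and $H'(0)>0$. This gives the rest of (a), and (b) follows by division.

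For (c), the function $f=1-|v|$ satisfies $\operatorname{div}(\Phi^2\nabla f)=\Phi^4|v|(1+|v|)f$ away from the zeros of $v$. If $\omega$ is Lipschitz and vanishes outside $B_{R-R_0}(z)$, then

$$\int\Phi^2f^2|\nabla\omega|^2=\int\Phi^2|\nabla(\omega f)|^2+\Phi^4|v|(1+|v|)\omega^2f^2\ \ge\ c\int\Phi^2\omega^2f^2 .$$

Here we used $|v|\ge\frac12$ on the support of $\omega$ where $d>R_0$, and (3.1) along normals in the remaining layer. Take $\omega(z')=\exp[\eta(R-R_0-|z'-z|)_+]-1$ with $\eta$ small. We obtain $\int\Phi^2\omega^2f^2\le CR^2$, so $\int_{D\cap B_1(z)}\Phi^2f^2\le Ce^{-cR}$. Since $f$ is uniformly Lipschitz, (c) follows with a smaller $c$. ∎

### A. Channels with narrows

Let $d_0,d_1$ be the distances to $\Gamma_0,\Gamma_1$ in the original variables. Let $w=\operatorname{dist}(\Gamma_0,\Gamma_1)$ and $W=w/\varepsilon$. The next lemma makes the interface-length argument of [3] precise, by the Modica–Mortola method [18].

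**Lemma 4.** *$d_0+d_1=w$ throughout $\overline\Omega$.*

*Proof.* A shortest segment between the banks cuts the channel in two. Taking for $v$ the function $H$ of the signed distance to this segment gives $\inf E\le c_0W+C$.

Always $d_0+d_1\ge w$. Suppose that $d_0+d_1\ge w+\eta$ on a closed disc $B\subset\Omega$, with $\eta>0$. Take a probe supported in $B$. By Lemma 2(a), there are minimal kinks with $\langle K,\zeta\rangle=0$.

We measure lengths in the original variables. For almost every $\theta\in(-1,1)$, the set $\{v=\theta\}$ is a compact smooth curve separating the two ends of the channel. It therefore contains an arc joining the banks. For small $\delta$, this arc has a subarc in $\{d_0,d_1\ge\delta\}$ that joins $\{d_0=\delta\}$ to $\{d_1=\delta\}$. The subarc has length at least $w-2\delta$, and at least $w+\eta-2\delta$ if it meets $B$.

Let $l(\theta)$ be the length of $\{v=\theta\}\cap B$. The energy density is at least $\Phi^3(1-v^2)|\nabla v|/\sqrt2$, so the coarea formula gives

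$$\varepsilon E\ge(1-o(1))\int_{-1}^1\frac{1-\theta^2}{\sqrt2}\,\big[w-2\delta+\min(\eta,l(\theta))\big]\,d\theta .$$

Since $\delta$ is arbitrary, the upper bound forces $l(\theta_\varepsilon)\to0$ for some regular values $|\theta_\varepsilon|<\frac12$. By the relative isoperimetric inequality, one of the sets $B\cap\{v>\theta_\varepsilon\}$ and $B\cap\{v<\theta_\varepsilon\}$ has area tending to zero. Also $\int_B(1-v^2)^2=O(\varepsilon)$. So $v\to1$ or $v\to-1$ in $L^1(B)$. As $\varepsilon\varphi\to1$ on $B$, this contradicts $\langle K,\zeta\rangle=0$. ∎

Every point of $\overline\Omega$ now lies on a shortest segment. These segments are normal to both banks, and two of them cannot meet. Let $\gamma(s)$ parametrize $\Gamma_0$ by arclength, from left to right, with tangent $\mathbf e$, inward normal $\mathbf n$ and curvature given by $\mathbf e'=\kappa\mathbf n$. Then $(s,t)\mapsto\gamma(s)+t\mathbf n(s)$ is a bijection from $\mathbb R\times[0,w]$ to $\overline\Omega$.

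The normal maps $\Gamma_0\to\Gamma_1$ and $\Gamma_1\to\Gamma_0$ are smooth and mutually inverse, so $1-w\kappa$ never vanishes. The curvature of a periodic graph vanishes somewhere, hence $1-w\kappa>0$ everywhere. Our bijection is thus a diffeomorphism, and it is bi-Lipschitz by periodicity.

In the stretched coordinates $(S,Y)=(s,t)/\varepsilon$ the metric is

$$J^2dS^2+dY^2,\qquad J=1-\varepsilon Y\kappa(\varepsilon S),\qquad 0\le Y\le W,$$

and $d=\min(Y,W-Y)$. All normal cross sections have the same length, so we must examine the places where the kink meets the banks.

### B. The contact regions

Let $\mathcal C$ be the set of Lipschitz functions $V:\mathbb R\times[0,\infty)\to[-1,1]$ such that $H(Y)(V-H(X))$ and $H(Y)\nabla V$ are square integrable on every strip $0<Y<R$. Define

$$\mathcal R(V)=\frac12\iint H(Y)^2\Big[V_Y^2+\Big(V_X-H(Y)\frac{1-V^2}{\sqrt2}\Big)^2\Big]dX\,dY,\qquad \mathcal R_0=\inf_{\mathcal C}\mathcal R. \tag{3.2}$$

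The choice $V=H(X)$ shows that $\mathcal R_0$ is finite.

**Lemma 5.** *(a) The infimum is unchanged if $V-H(X)$ is required to have bounded support.*

*(b) Any two minimizers differ by a translation in $X$. Each has $V_X>0$ on the closed half-plane.*

*Proof.* (a) Let $\mathcal R(V)<\infty$. Choose $R_k\to\infty$ such that $f_k=V(\cdot,R_k)$ lies in $H+H^1(\mathbb R)$ and the $X$-integral in (3.2) at $Y=R_k$ tends to zero. Expanding the square gives $\int\frac12f_k'^2+\frac14(1-f_k^2)^2\to c_0$. So $f_k$ is a minimizing sequence for the one-dimensional kink problem. After translations, $f_k-H\to0$ in $H^1(\mathbb R)$.

Translate $V$ accordingly. Interpolate linearly to $H(X)$ on $R_k<Y<R_k+1$, and use $H(X)$ beyond. This changes $\mathcal R$ by $o(1)$. Then cut off $V-H(X)$ at large $|X|$, which changes $\mathcal R$ arbitrarily little.

(b) Truncation at $\pm1$ does not increase $\mathcal R$, and the cross term in (3.2) is an $X$-derivative. So for a minimizer, $U=H(Y)V$ solves $\nabla^2U+U-U^3=0$, with $U=0$ at $Y=0$. The argument with maxima and minima in Lemma 1 shows that two minimizers are equal or strictly ordered in $Y>0$. Both can be translated so as to vanish at $(0,1)$, and then they coincide.

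Comparing $V$ with its own translates gives $U_X\ge0$. The strong maximum principle and Hopf's lemma, applied to $U_X$, give $V_X>0$ for $Y\ge0$. ∎

**Lemma 6.** *Along a subsequence of any sequence of minimal kinks with $\varepsilon\to0$, the zero set of $v$ is a graph $S=p(Y)$, $0\le Y\le W$, with*

$$|p'|\le C,\qquad p(W)-p(0)=o(W).$$

*Around each end of the graph, in tangential and inward normal Cartesian coordinates, $v$ converges in $C^1_{\rm loc}$ to the same function $V_*$. This is the minimizer of $\mathcal R$ with $V_*(0,0)=0$.*

*Proof.* Put $\Phi_-(Y)=\min_S\Phi(S,Y)$ and define the excess energy density

$$\mathcal D=\frac{\Phi^2}2|\nabla v|^2+\frac{\Phi^4}4(1-v^2)^2-\Phi_-^3\,\frac{1-v^2}{\sqrt2}\,\frac{v_S}J\ \ge0 .$$

Since the area element is $J\,dS\,dY$, we have $\int_D\mathcal D=E-c_0\int_0^W\Phi_-^3\,dY$. The last term does not depend on $v$.

*Upper bound.* Take $V$ as in Lemma 5(a), put $X=\int_0^SJ\,dS'$, and use the test function $V(X,d)$. Note that $\partial_YX=O(\varepsilon|X|)$. Fix a large $R$. Where $d\ge R$ the test function is $H(X)$, and

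$$\mathcal D\le C(e^{-cd}+\varepsilon^2X^2)H'(X)^2 .$$

This region contributes at most $C(e^{-cR}+\varepsilon)$. On each of the two layers $d<R$, the density converges with domination to the integrand of $\mathcal R(V)$. Hence minimal kinks satisfy

$$\limsup\int_D\mathcal D\le2\mathcal R_0. \tag{3.3}$$

*Lower bound.* By (3.3), the energy of a minimal kink in $Y<R$ is at most $C+c_0R$. By Lemma 3(b), the set $\{S:|v(S,1)|\le\frac12\}$ is then covered by a bounded number of unit intervals. Group them as in Lemma 1, and choose a group with $v<0$ on its left and $v>0$ on its right. Let $z_0$ be a point of the lower bank next to it.

A local limit $V_0$ of $v$ around $z_0$ is Lipschitz and has finite energy on each strip. Hence $V_0\to\pm1$ as $X\to\pm\infty$, uniformly for $1\le Y\le R$, and $V_0-H(X)$ is square integrable there. With (3.1) this gives $V_0\in\mathcal C$. The upper bank gives $z_1$ and $V_1\in\mathcal C$ in the same way.

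Fatou's lemma and (3.3) give $\mathcal R(V_0)+\mathcal R(V_1)\le2\mathcal R_0$. So both are minimizers, and they account for all the excess. In particular, the integral of $\mathcal D$ tends to zero on discs of fixed radius whose distance from $z_0$ and $z_1$ diverges.

*The zero set.* Take any sequence of zeros of $v$ and a local limit $V$ around them. There are three cases.

1. The zeros stay within bounded distance of $z_0$ or $z_1$. Then $v_S/J$ has a positive limit, by Lemma 5(b).
2. They move away from $z_0$ and $z_1$ but stay within bounded distance of a bank. Then $V_Y=0$ and $V_X=H(Y)(1-V^2)/\sqrt2$. This forces $V^2\equiv1$, so the case does not occur.
3. They move away from the banks. Then $V_Y=0$ and $V_X=(1-V^2)/\sqrt2$. At the zeros, $v_S/J\to1/\sqrt2$ and $v_Y\to0$.

Thus $v_S\ge c>0$ on the zero set for small $\varepsilon$. Each line $Y=\text{const}$ therefore has exactly one zero $p(Y)$. The slope $p'=-v_Y/v_S$ is bounded, and by case 3 it tends to zero where $d\to\infty$. This gives $p(W)-p(0)=o(W)$. By case 2, the ends of the graph stay within bounded distance of $z_0$ and $z_1$. Lemma 5(b) identifies the two limits. ∎

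The odd reflection of $H(Y)V_*$ is the saddle solution of Dang, Fife and Peletier [19]. We shall need only that the same profile appears on both banks.

### C. Balance of forces and torques

*Proof of Proposition 1.* Since the channel is not straight, $\kappa\not\equiv0$. Since $\kappa$ vanishes somewhere, $\kappa^2$ is not constant. Choose the origin of arclength so that

$$\kappa(0)\,\kappa'(0)\ne0 .$$

By Lemma 2(a), with probes depending on $\varepsilon$, there are minimal kinks that vanish within unit distance of $(S,Y)=(0,2)$. For these kinks $p(0)=O(1)$ and $\varepsilon p(W)\to0$.

On the banks put $\rho=(\partial_Y\Phi)^2-(\partial_Yu)^2=(\partial_Y\Phi)^2(1-v^2)$. Its densities with respect to $dS$ are

$$\rho_0(S)=\rho(S,0),\qquad\rho_1(S)=\rho(S,W)\,J(S,W).$$

Lemmas 3 and 6 give

$$0\le\rho_0\le Ce^{-c|S-p(0)|},\qquad0\le\rho_1\le Ce^{-c|S-p(W)|}, \tag{3.4}$$

$$\rho_0(p(0)+X)\to\rho_*(X),\qquad\rho_1(p(W)+X)\to J_*\,\rho_*(J_*X). \tag{3.5}$$

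Here $J_*=1-w\kappa(0)>0$, and $\rho_*(X)=\frac12(1-V_*(X,0)^2)$ is continuous with $\rho_*(0)=\frac12$.

We now use the conservation laws associated with rigid motions, which are familiar from the study of entire solutions [20]. The tensor

$$\Theta[u]=\nabla u\otimes\nabla u-\big[\tfrac12|\nabla u|^2+\tfrac14(1-u^2)^2\big]\mathrm{Id}$$

is symmetric and divergence free. So $(\Theta[\Phi]-\Theta[u])\,\xi(\varepsilon z)$ is divergence free for every field $\xi(z)=\mathbf b+\omega z^\perp$. It decays exponentially along the channel, by Lemma 3(c) and the Schauder estimates. Its normal component on a bank is $\rho/2$ times that of $\xi$.

The function $G(s)=\xi\cdot\mathbf n(s)$ has the same value at $\gamma(s)$ and at $\gamma(s)+w\mathbf n(s)$. The divergence theorem therefore gives the exact identity

$$\int G(\varepsilon S)\,\rho_0(S)\,dS=\int G(\varepsilon S)\,\rho_1(S)\,dS. \tag{3.6}$$

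With $A=\xi(\gamma)\cdot\mathbf e$, the Frenet equations give

$$G'=\omega-\kappa A,\qquad G''=-\kappa'A-\kappa^2G .$$

The numbers $G(0)$, $A(0)$ and $\omega$ are arbitrary, and $\kappa'(0)\neq0$. So we can prescribe $G(0)$, $G'(0)$ and $G''(0)$. Choose fields for which

$$G_1(s)=s+O(s^3),\qquad G_2(s)=s^2+O(s^3).$$

These functions grow at most linearly. Hence $|G_k(s)|\le C|s|^k$ for all $s$, and $|G_1(s)-G_1(s')|\le C|s-s'|$ whenever $|s'|\le1$.

Take $G=G_1/\varepsilon$ in (3.6). By (3.4), the left side is $O(1)$ and the right side is $(1+o(1))\,p(W)\int\rho_1+O(1)$. Hence $p(W)$ is bounded. We may assume $p(0)\to p_0$ and $p(W)\to p_1$.

Now take $G=G_k/\varepsilon^k$ for $k=1,2$, and pass to the limit by dominated convergence. The densities

$$\rho_*(S-p_0)\qquad\text{and}\qquad J_*\,\rho_*\big(J_*(S-p_1)\big)$$

have the same first and second moments. They also have the same mass, so their variances agree. But the second variance is $J_*^{-2}$ times the first, which is positive and finite. Thus $J_*=1$, that is, $\kappa(0)=0$. This is a contradiction. ∎

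By Proposition 1 and Lemma 2(b), $\mathcal E$ is bounded and has no accumulation point above $a_c$. This is the assertion of the Theorem about $\mathcal E$.

## IV. STABLE PULSES AND CHAOTIC CONFIGURATIONS

We return to the original variables and fix $a>a_c$ outside $\mathcal E$. Take a minimal kink $K$, which is pinned. Write $K_s$ and $g(s)$, $|s|\le s_0$, for the family (2.6), and $K_s'=\partial_sK_s$.

If $m\ge3$ in (2.7), the kink has a zero mode. We show that the attraction of a distant antikink moves it to a position where the restoring force has a positive slope, and that this slope dominates the interaction. This is a counterpart, with control of temporal stability, of the fact that topologically crossing separatrices of a planar map produce horseshoes [21].

### A. Tails

For each real $\nu$, the Krein–Rutman theorem gives a number $\Lambda(\nu)$ and a periodic function $P_\nu$, comparable to $\varphi$, such that

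$$L_\varphi(e^{-\nu x}P_\nu)=\Lambda(\nu)\,e^{-\nu x}P_\nu .$$

As in Agmon's theory [22], $\Lambda$ is even by self-adjointness. It is concave because geometric means of these positive solutions are supersolutions. It is unbounded below, since Harnack's inequality bounds $e^{|\nu|T}$ as long as $\Lambda$ is bounded. As $\Lambda(0)=\lambda_0>0$, there is $\mu>0$ with $\Lambda(\pm\mu)=0$ and $\Lambda>0$ on $(-\mu,\mu)$.

Let $0<\nu<\mu$, and let $q\to0$ as $x\to\infty$. Far to the right, $L_\varphi+q$ is coercive and has $e^{-\nu x}P_\nu$ as a strict supersolution. So an $H^1$ solution of $(L_\varphi+q)f=O(\varphi e^{-\nu x})$ on a right half-channel, vanishing on the banks, is $O(\varphi e^{-\nu x})$. The same holds on the left. Uniformly in $|s|\le s_0$, we obtain

$$|\varphi\mp K_s|\le C_\nu e^{-\nu(\pm x)_+},\qquad|K_s'|\le C_\nu e^{-\nu|x|}. \tag{4.1}$$

In the other direction, $L_\varphi(\varphi\mp K)=(\varphi\mp K)^2(2\varphi\pm K)\ge0$. Comparison with $e^{\mp\mu x}P_{\pm\mu}$ gives

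$$\varphi\mp K\ge c\,\varphi\,e^{-\mu|x|}\qquad\text{for }\pm x\ge0. \tag{4.2}$$

### B. A kink–antikink pair

**Proposition 2.** *There is a stationary solution $\Psi\not\equiv-\varphi$ such that $\Psi+\varphi\in H^2\cap H_0^1$ and $L_\Psi\ge\lambda>0$ on $H_0^1(\Omega)$.*

*Proof.* Let $M$ be a large integer, $\ell=MT$ and $\delta=e^{-\mu\ell}$. A tilde denotes translation by $\tau^M$. We write $O^*(\delta^k)$ for a quantity bounded by $C_\eta\delta^{k-\eta}$ for every $\eta>0$, uniformly in $|s_1|,|s_2|\le s_0$.

*Reduction.* Put $U=K_{s_1}-\tilde K_{s_2}-\varphi$. The identity $(A+B+C)^3-A^3-B^3-C^3=3(A+B)(B+C)(C+A)$ gives

$$\mathcal F_a(U)=g(s_1)\zeta-g(s_2)\tilde\zeta+I,\qquad I=3(\varphi-K_{s_1})(\varphi+\tilde K_{s_2})(K_{s_1}-\tilde K_{s_2}).$$

By (4.1), $I$ and its first derivatives in $s_1,s_2$ are $O^*(\delta)$ in $L^2$.

Let $\mathcal N$ be the set of $h\in H^1_0$ orthogonal to $\zeta$ and $\tilde\zeta$. For small $s_0$ and large $M$, the operator $L_U$ is uniformly coercive on $\mathcal N$. To see this, take a partition $\chi_1^2+\chi_2^2=1$ that varies only on $\ell/3<x<2\ell/3$, with gradients $O(1/\ell)$. On the two supports, $U$ is uniformly close to $K$ and to $-\tilde K$, respectively. Apply (2.5) and its translate to $\chi_1h$ and $\chi_2h$.

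The contraction principle now gives $h\in\mathcal N\cap H^2$ and numbers $r_1,r_2$, smooth in $(s_1,s_2)$, such that

$$L_Uh+I+3Uh^2+h^3=r_1\zeta+r_2\tilde\zeta. \tag{4.3}$$

They are $O^*(\delta)$, with $h$ measured in $H^2$. Differentiating (4.3) shows that their first derivatives are $O^*(\delta)$ as well. The function $\Psi=U+h$ satisfies

$$\mathcal F_a(\Psi)=[g(s_1)+r_1]\,\zeta-[g(s_2)-r_2]\,\tilde\zeta. \tag{4.4}$$

Since $\pm g(\pm s_0)>0$, for large $M$ the Poincaré–Miranda theorem gives a point $(s_1,s_2)$ where both brackets vanish. There $\Psi$ is stationary, and (2.7) gives $s_i=O^*(\delta^{1/m})$. Near $x=\ell/2$ the solution is close to $\varphi$, so $\Psi\not\equiv-\varphi$.

*Displacement of the kinks.* We claim that at this point

$$g'(s_1),\ g'(s_2)\ \ge\ c\,\delta^{1-1/m}. \tag{4.5}$$

This is clear if $m=1$. If $m\ge3$, then $L_KK_0'=0$ and $\langle K_0',\zeta\rangle=1$, so $K_0'>0$. Take the scalar product of (4.3) at $(0,0)$ with $K_0'$. By (4.1), both $L_UK_0'=3(U^2-K^2)K_0'$ and $\langle\tilde\zeta,K_0'\rangle$ are $O^*(\delta)$. Therefore

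$$r_1(0,0)=\langle I,K_0'\rangle+O^*(\delta^2).$$

At $(0,0)$ all three factors of $I$ are positive, by Lemma 1(a). By (4.2), $I\ge c\delta$ on the support of $\zeta$. Hence $r_1(0,0)\ge c\delta$. The same argument with $\tilde K_0'$ gives $r_2(0,0)\ge c\delta$.

Moving from $(0,0)$ to $(s_1,s_2)$ changes $r_i$ by $O^*(\delta^{1+1/m})=o(\delta)$. So $|g(s_i)|\ge c\delta$, and hence $|s_i|\ge c\delta^{1/m}$. Since $m-1$ is even, (4.5) follows.

*Positivity.* Let $e_1=\partial_{s_1}\Psi$ and $e_2=-\partial_{s_2}\Psi$. Their scalar products with $\zeta$ and $\tilde\zeta$ form the identity matrix up to $O^*(\delta)$. Hence

$$H_0^1=\mathcal N\oplus\operatorname{span}(e_1,e_2).$$

Differentiating (4.4) shows that each $L_\Psi e_i$ is a combination of $\zeta$ and $\tilde\zeta$. So this decomposition is orthogonal for the quadratic form of $L_\Psi$. The form is coercive on $\mathcal N$, since $\Psi-U$ is uniformly small. On the span its matrix is

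$$\operatorname{diag}\big(g'(s_1),g'(s_2)\big)+O^*(\delta).$$

By (4.5) this is positive definite for large $M$. Fix one such $M$. ∎

### C. Arbitrary sequences of pulses

The last step is a shadowing argument in the spirit of Angenent [23]. We carry it out with barriers, which also give the stability estimate.

*End of the proof of the Theorem.* Let $Z_\infty$ be the periodic solution of $L_\varphi Z_\infty=1$ with $Z_\infty=1$ on the banks. It has a positive lower bound by the maximum principle. Let $Z_1\in H^2\cap H_0^1$ solve

$$L_\Psi Z_1=3(\varphi^2-\Psi^2)Z_\infty .$$

By Section IV A, the functions $\Psi+\varphi$ and $Z_1$ decay exponentially. By their equations, so do their Laplacians.

The function $Z=Z_\infty+Z_1$ satisfies $L_\Psi Z=1$. It is positive on the banks and for large $|x|$. Testing with its negative part and using Proposition 2 gives $Z\ge0$. The strong maximum principle then gives $\inf Z>0$.

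For $\sigma\in\{0,1\}^{\mathbb Z}$ set

$$U_\sigma=-\varphi+\sum_j\sigma_j\,\tau^{jN}(\Psi+\varphi),\qquad Z_\sigma=Z_\infty+\sum_j\sigma_j\,\tau^{jN}Z_1 .$$

On the block $|x-jNT|\le NT/2$, the terms with index other than $j$ add up to a quantity exponentially small in $N$, and so do their Laplacians. Hence, for large $N$ and uniformly in $\sigma$,

$$\|\mathcal F_a(U_\sigma)\|_\infty\le\epsilon_N,\qquad\|L_{U_\sigma}Z_\sigma-1\|_\infty\le\epsilon_N,\qquad c_1\le Z_\sigma\le C_1,$$

where $\epsilon_N\to0$. It follows that there is $r_0>0$, independent of $\sigma$ and of large $N$, such that

$$\pm\big[\mathcal F_a(\psi\pm\eta Z_\sigma)-\mathcal F_a(\psi)\big]\ge\eta/2\qquad\text{if }\ \|\psi-U_\sigma\|_\infty\le r_0,\quad0\le\eta\le r_0. \tag{4.6}$$

By (4.6), $U_\sigma+2\epsilon_NZ_\sigma$ is a supersolution and $U_\sigma-2\epsilon_NZ_\sigma$ is a subsolution. Between them lies a stationary solution $\psi_\sigma$.

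Put $\beta=1/(2C_1)$. By (4.6) again, the functions $\psi_\sigma\pm\eta e^{-\beta t}Z_\sigma$ are a supersolution and a subsolution of (2.1) for $0\le\eta\le r_0$. The parabolic comparison principle gives (ii), with $r=c_1r_0$ and $C=C_1/c_1$.

Take $N$ so large that $2C_1\epsilon_N<r/2$. By (ii), $\psi_\sigma$ is then the only stationary solution within uniform distance $r/2$ of $U_\sigma$. The map $\sigma\mapsto U_\sigma$ is continuous for locally uniform convergence and intertwines the shift with $\tau^N$. Uniqueness and elliptic compactness transfer both properties to $\sigma\mapsto\psi_\sigma$.

For large $N$ this map is injective, because $\Psi\not\equiv-\varphi$. A continuous injection of a compact space into a metric space is a homeomorphism onto its image. This proves (i). ∎

## V. CONCLUSIONS

We have proved the boundary-induced chaos proposed in [3] for the two-dimensional equation itself, with uniform exponential stability. We have also found its geometric range: a smooth periodic channel supports it for some $a$ if and only if the channel is not straight. The theorem covers sinusoidal banks of any nonzero amplitude and any phase mismatch, as well as bent channels of constant normal width. For each such channel it applies to all large $a$, and also to values of $a$ arbitrarily close to threshold, where kinks extend over many undulations.

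The ordering of minimizers and the final gluing are known techniques. The steps that remove the usual gap and transversality hypotheses are the continuation in $a$ of Lemma 2(b), the comparison of variances in Section III C, and the stiffening of a degenerate kink in Proposition 2.

Some questions remain open. We have not shown that $\mathcal E$ is empty, and we make no claim for $a\in\mathcal E$. The proof does not locate $\mathcal E$, so it does not certify a prescribed numerical value of $a$. It also gives no estimate of $N$, and therefore none of the rate at which the entropy vanishes for weak undulations.

Three-dimensional pipes would require a different statement. A helical pipe has a continuous screw symmetry, along which every kink slides. It is natural to ask whether such a symmetry is the only geometric obstruction.

## REFERENCES

[1] D. Ruelle, Physica A **113**, 619 (1982).

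[2] P. Coullet, C. Elphick, and D. Repaux, Phys. Rev. Lett. **58**, 431 (1987).

[3] V. M. Eguíluz, E. Hernández-García, O. Piro, and S. Balle, *Frozen spatial chaos induced by boundaries*, arXiv:chao-dyn/9906014 (1999).

[4] V. M. Eguíluz, E. Hernández-García, and O. Piro, *Boundary effects in extended dynamical systems*, arXiv:nlin/0004029 (2000).

[5] H. Matano, Publ. Res. Inst. Math. Sci. **15**, 401 (1979).

[6] R. V. Kohn and P. Sternberg, Proc. Roy. Soc. Edinburgh A **111**, 69 (1989).

[7] P. H. Rabinowitz, J. Math. Sci. Univ. Tokyo **1**, 525 (1994); ESAIM Control Optim. Calc. Var. **8**, 915 (2002).

[8] P. H. Rabinowitz and E. W. Stredulinsky, *Extensions of Moser–Bangert Theory: Locally Minimal Solutions* (Birkhäuser, 2011).

[9] P. Montecchiari and P. H. Rabinowitz, Ann. Inst. H. Poincaré C **33**, 199 (2016).

[10] W.-L. Li, *Infinite transition solutions for an Allen–Cahn equation*, arXiv:2401.02036.

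[11] J. Byeon, P. Montecchiari, and P. H. Rabinowitz, *A double well potential system*, Anal. PDE **9**, 1737 (2016).

[12] R. Bastiaansen, A. Doelman, and T. J. Kaper, *Multi-front dynamics in spatially inhomogeneous Allen–Cahn equations* (2026).

[13] Y. Mori, T. Ogawa, and C. Sintavanuruk, *Stationary bistable fronts on a periodic necklace graph: existence, stability and multiplicity*, arXiv:2610.32917.

[14] H. J. Hupkes, D. Pelinovsky, and B. Sandstede, Proc. Amer. Math. Soc. **139**, 3537 (2011).

[15] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).

[16] N. Q. Le, *Isolation of scalar Allen–Cahn local minimizers*, arXiv:2609.11797.

[17] H. Berestycki, L. Caffarelli, and L. Nirenberg, Comm. Pure Appl. Math. **50**, 1089 (1997).

[18] L. Modica, Arch. Rational Mech. Anal. **98**, 123 (1987).

[19] H. Dang, P. C. Fife, and L. A. Peletier, Z. Angew. Math. Phys. **43**, 984 (1992).

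[20] C. Gui, J. Funct. Anal. **254**, 904 (2008); M. del Pino, M. Kowalczyk, and F. Pacard, Trans. Amer. Math. Soc. **365**, 721 (2013).

[21] K. Burns and H. Weiss, Commun. Math. Phys. **172**, 95 (1995).

[22] S. Agmon, in *Differential Equations*, edited by I. W. Knowles and R. T. Lewis (North-Holland, 1984), p. 7.

[23] S. Angenent, *The shadowing lemma for elliptic PDE*, in *Dynamics of Infinite Dimensional Systems* (Springer, 1987).
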